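\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,braket,hyperref}
\newcommand{\B}{\Gamma}
\newcommand{\en}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\NZ}{\mathcal{M}}
\setcitestyle{numbers,square}

\begin{document}
\title{Exact level crossings and infinite coherence time of edge spins\\ in non-integrable chains of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Level crossings give the edge spins of a finite chain an infinite coherence time, but for non-integrable chains the full sequence of crossings has only been obtained numerically or within approximations. We prove that the open XYZ spin-$1/2$ chain in a field along $z$ has exactly $N$ ground state crossings for every length $N$, provided that $J_y+J_z>0$ and that $|J_y|$ and $|J_z|$ are below a fixed fraction of $J_x$ which does not depend on $N$. The result also holds with bounded disorder in all couplings and fields. It follows from an identity valid to all orders: the ground state splitting is a non-vanishing multiple of a tridiagonal determinant. For the uniform chain we obtain the crossing fields, including the first interaction correction, with an error that is uniform in $N$. At each crossing, the edge spin correlation stays close to one at all times up to a temperature of about $2J_x/\ln N$. For generic weak disorder we determine the plateau exactly at every temperature, and we show that this scale cannot be improved.
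\end{abstract}

\maketitle

The two lowest levels of short chains of cobalt adatoms cross repeatedly when a magnetic field is swept \cite{Toskovic}. The effective model is an XY chain with in-plane field, for which exact diagonalization gives $N$ crossings for $N$ spins \cite{Dmitriev,Vionnet}. Vionnet, Kumar and Mila \cite{Vionnet} argued, from perturbation theory and a mean-field mapping onto the Kitaev chain \cite{Kitaev}, that all $N$ crossings appear as soon as a small antiferromagnetic coupling along the field is added to the transverse field Ising chain. Maceira and Mila \cite{Maceira} then pointed out that the edge spins keep their coherence forever at a crossing. Their treatment is exact for the free-fermion chain. For the non-integrable chain, it takes the crossings from Ref.~\cite{Vionnet}, it estimates the height $\NZ^2$ of the ground state plateau with an almost conserved edge operator \cite{Kemp,Else}, and it places the thermal plateau somewhere between $\NZ^2/2^{N-1}$ and $\NZ^2$.

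Several parts of this picture are by now well understood. Without interactions, the crossings follow from a transfer matrix, even with disorder \cite{Kao,Hegde}. With interactions, an exact degeneracy is known at frustration-free points, which require adjusted boundary fields \cite{Peschel,Katsura,Wouters}, and sequences of crossings have been found numerically \cite{Chepiga,Riviere} and by bosonization \cite{Kattel}. Strong zero modes, which pair the whole spectrum, exist in integrable chains \cite{Fendley,Gehrmann} and in specially designed non-integrable ones \cite{Moudgalya}, but these constructions do not cover the XYZ chain in a field. The work closest to ours is that of Maceira, Mila and M\"uller \cite{Muller}. They computed the tunneling amplitude between the two Ising ground states at the lowest non-vanishing order, and found $N$ zeros when the amplitude for flipping two spins is positive. At fixed $N$ this settles the limit of vanishing couplings. It does not control long chains at fixed couplings, where the neglected terms can move a zero by much more than the distance to its neighbors.

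In this paper we control all orders at once, uniformly in the length. The idea is that the perturbation series of the splitting factorizes exactly at every spin that is flipped only once, while a stretch of spins that are all flipped three or more times is exponentially costly. This turns the splitting into the determinant of a tridiagonal matrix, whose zeros can be counted however close together they are. We obtain the exact number of crossings on the whole field axis, with or without disorder, their positions beyond lowest order, and bounds on the edge spin correlation that hold at all times.

Section~\ref{sec:models} defines the models, derives the determinant, and uses it to count and locate the crossings. Section~\ref{sec:corr} deals with the correlation of the edge spin, first in the ground state and then at finite temperature. There we also prove that excited states generically add nothing to the plateau.

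\section{Models}
\label{sec:models}

We consider an open chain of $N\ge2$ spins with couplings that may depend on position:
\begin{equation}\label{eq:H}
H=\sum_{j=1}^{N-1}\left(J^x_j\s^x_j\s^x_{j+1}+J^y_j\s^y_j\s^y_{j+1}+J^z_j\s^z_j\s^z_{j+1}\right)+\sum_{j=1}^N(\B+h_j)\s^z_j .
\end{equation}
In the notation of Ref.~\cite{Maceira} this is XYZ-Z. It contains the free-fermion model XY-Z ($J^z_j=0$) and the non-integrable model XZ-Z ($J^y_j=0$). The parity $P=\prod_j\s^z_j$ is conserved. We call $E_\pm$ the lowest energy with $P=\pm1$, and we set
\begin{equation}
\Delta=\tfrac12(E_+-E_-),\qquad J_j=J^x_j,\qquad g_j=J^z_j+J^y_j,\qquad u_j=J^z_j-J^y_j,\qquad f_j=\B+h_j .
\end{equation}

Fix any number $\Lambda>1$, which measures the disorder allowed. We assume that, for some $\en>0$,
\begin{equation}\label{eq:hyp}
1\le J_j\le\Lambda,\qquad \en^2\le|g_j|\le\Lambda\en^2,\qquad |h_j|\le\Lambda\en,\qquad |J^y_j|+|J^z_j|\le\delta\le\delta_0 .
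\end{equation}
The last condition reads $\max(|g_j|,|u_j|)\le\delta$, so $\en\le\sqrt\delta$. The threshold $\delta_0>0$ will be decreased a finite number of times below. \emph{The threshold, the constants $C$ and the constants implied by $O(\cdot)$ depend only on $\Lambda$, and never on $N$.}

Let $M_0$ be the symmetric tridiagonal matrix with diagonal entries $h_j$ and off-diagonal entries $\sqrt{J_jg_j}$. Our main result is the following. \emph{If \eqref{eq:hyp} holds and all $g_j$ are positive, the ground state is degenerate at exactly $N$ real fields $\B_1>\dots>\B_N$. Each degeneracy is two-fold and is a transversal crossing of levels of opposite parity. Moreover,}
\begin{equation}\label{eq:main}
|\B_n+\mu^0_n|\le C\delta\en,\qquad (\en/C)^{N-1}\le|\Delta'(\B_n)|\le(C\en)^{N-1},
\end{equation}
\emph{where $\mu_1^0<\dots<\mu^0_N$ are the eigenvalues of $M_0$.} The proof occupies Secs.~\ref{sec:doublet} to \ref{sec:cross}.

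It is convenient to rotate the even spins by $\pi$ about $z$, which changes neither $P$ nor $\s^x_1$. Up to a constant, $H$ becomes $H_0+V$ with
\begin{equation}\label{eq:rot}
H_0=\sum_jJ_j(1-\s^x_j\s^x_{j+1}),\qquad
V=\sum_jf_j\s^z_j+\sum_j\s^z_j\s^z_{j+1}\left(J^z_j+J^y_j\s^x_j\s^x_{j+1}\right).
\end{equation}
We quantize along $x$, with phases such that $\s^z$ flips a spin with matrix element $1$. Thus $f_j$ flips one spin, $g_j$ flips two parallel spins, and $u_j$ flips two antiparallel spins.

\subsection{Low-energy doublet}
\label{sec:doublet}

We first show that $E_\pm$ are analytic in a domain that does not shrink with $N$. This is a standard application of the Kirkwood--Thomas method \cite{Kirkwood,Datta}, in the form of Refs.~\cite{Yarotsky,Bravyi}. We include it because we need the estimates it produces. In this subsection $f_j,g_j,u_j$ are independent complex numbers with
\begin{equation}\label{eq:v}
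v\equiv\max_j|f_j|+\max_j\max(|g_j|,|u_j|)\le 1/50 .
\end{equation}

A basis of the sector $P=p$ is labelled by the set $S\subseteq\{1,\dots,N-1\}$ of bonds that carry a domain wall, with unperturbed energy $E_S=2\sum_{j\in S}J_j\ge2|S|$. Let $n_j$ count the wall on bond $j$, let $\tau_j$ create or remove it, and put $\tau_0=p$, $\tau_N=1$. Then $V=\sum_{j=1}^NV_j$, where
\begin{equation}
V_j=f_j\tau_{j-1}\tau_j+\tau_{j-1}\tau_{j+1}\left[g_j(1-n_j)+u_jn_j\right]
\end{equation}
and the second term is absent for $j=N$. The support $X_j$ of $V_j$ lies in $\{j-1,j,j+1\}$. In the operator norm $\|\cdot\|_1$ given by the largest absolute column sum, $\|V_j\|_1\le v$.

Let $a_S$ be the product of the wall creation operators on $S$. These operators commute with each other, and $[H_0,a_S]=E_Sa_S$. Put $G=\sum_{S\ne\emptyset}c_Sa_S$ and $\tilde V=e^{-G}Ve^G$. The vector $e^G\ket{\emptyset}$ is an eigenvector, with eigenvalue $E_p=\bra{\emptyset}\tilde V\ket{\emptyset}$, if
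\begin{equation}\label{eq:KT}
c_S=-E_S^{-1}\bra{S}\tilde V\ket{\emptyset}\qquad(S\neq\emptyset).
\end{equation}
We solve this equation in the norm $r=\|c\|=\max_b\sum_{S\ni b}|S||c_S|$.

Expand $\tilde V$ in the terms $c_{S_1}\cdots c_{S_k}[\cdots[V_j,a_{S_1}],\dots,a_{S_k}]/k!$. The nested commutator vanishes unless every $S_i$ meets $X_j$. It is supported in $X_j\cup S_1\cup\dots\cup S_k$, and its norm is at most $2^kv$. We add the norms of all terms for which this union contains a given bond $b$. The sum of $|c_S|$ over the sets meeting $X_j$ is at most $3r$, so the terms with $b\in X_j$ give at most $3ve^{6r}$. A set $S$ meets at most $3|S|$ of the $X_j$, so the terms with $b$ in some $S_i$ give at most $6rve^{6r}$. The total is bounded by
\begin{equation}\label{eq:phi}
v\varphi(r),\qquad \varphi(r)=(3+6r)e^{6r}.
\end{equation}
The right-hand side of \eqref{eq:KT} therefore has norm at most $v\varphi(r)/2$. The same count, with one factor $c$ replaced by a difference, bounds its Lipschitz constant on the ball of radius $r$ by $v\varphi'(r)/2$. Since $\varphi(1/6)<11$ and $\varphi'(1/6)<82$, it is a contraction of the ball $r\le1/6$. The iterates are polynomials in the couplings and converge uniformly. Hence $E_p$ is analytic, and $|E_p|\le Nve\le N$.

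The matrix $\tilde H=e^{-G}(H-E_p)e^G$ annihilates $\ket\emptyset$, so that $\tilde H\ket S=E_S\ket S+[\tilde V,a_S]\ket\emptyset$. By \eqref{eq:phi}, the last vector has $\ell^1$ norm at most $22v|S|\le11vE_S$. The remaining eigenvalues of $H-E_p$ in this sector are thus those of a matrix
\begin{equation}\label{eq:exc}
(1+W)\,\mathrm{diag}(E_S)_{S\neq\emptyset},\qquad \|W\|_1\le\theta\equiv11v .
\end{equation}
For real couplings they are real, and Gershgorin's theorem shows that they are at least $2(1-\theta)>1$. So $E_p$ is indeed the lowest level of its sector. It is non-degenerate there, with a gap larger than $1$.

\subsection{Renewal equation for the splitting}
\label{sec:renewal}

We now expand $\Delta$ in powers of all the $f_j,g_j,u_j$, at fixed $J_j$. For a monomial, let $d_j$ be the total power of the couplings that flip spin $j$, namely $f_j,g_{j-1},u_{j-1},g_j,u_j$. Let $n_f,n_g,n_u$ be the total powers of each type of coupling, so that $d\equiv\sum_jd_j=n_f+2n_g+2n_u$. Every monomial of $\Delta$ obeys two selection rules:
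\begin{equation}\label{eq:rules}
d_j\ \text{is odd for every }j,\qquad n_f+2n_g\ge N .
\end{equation}
The first holds because conjugation by $\s^x_j$ exchanges the parity sectors and reverses the sign of the couplings that flip spin $j$.

For the second, take very small couplings and expand $2\Delta=(2\pi i)^{-1}\oint_{|z|=1}z\,\mathrm{Tr}[P(z-H)^{-1}]\,dz$ in powers of $V$. Each term is a sequence of flips leading from a spin configuration to its reverse. It contributes only if it visits a fully aligned configuration, since otherwise there is no pole inside the contour. Follow the sequence from that configuration to its end, and continue with the spin-reversed image of its initial part. The same flips now lead from one aligned configuration to the other. The number of reversed spins changes by $\pm1$, $\pm2$ and $0$ under $f$, $g$ and $u$ respectively, which gives the rule.

We call $j$ a \emph{cut} of a monomial if $d_j=1$. Let $\Delta_{[a,b]}$ be the splitting of the isolated chain $a,\dots,b$, with $\Delta_{[a,a]}=f_a$, and let $\Delta^{(j)}_{[a,b]}$ be the sum of its monomials that have a cut at $j$. This is the first-order term in the couplings that flip spin $j$.

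When those couplings vanish, $\s^x_j$ is conserved, and the spins on its two sides decouple. For small real values of the other couplings, the two lowest states are $(1\pm P)\ket\Psi/\sqrt2$ with $\ket\Psi=\ket{\psi_L}\ket{\rightarrow}\ket{\psi_R}$. The perturbation is $f_j\s^z_j+V_L+V_R$, where $V_L$ and $V_R$ are the terms of $V$ on the bonds $j-1$ and $j$. It flips spin $j$, so first-order perturbation theory in each sector gives
\begin{equation}\label{eq:fact}
\Delta^{(j)}_{[a,b]}=\bra\Psi(f_j\s^z_j+V_L+V_R)P\ket\Psi=f_j\ell^0r^0+\ell^1r^0+\ell^0r^1=r^TB_j\ell,\qquad
B_j=\begin{pmatrix}f_j&1\\1&0\end{pmatrix}.
\end{equation}
Here $\ell^0=\bra{\psi_L}\prod_{i<j}\s^z_i\ket{\psi_L}$ and $\ell^1=\bra{\psi_L,\rightarrow}V_L\prod_{i\le j}\s^z_i\ket{\psi_L,\rightarrow}$ depend only on the couplings to the left of $j$, and $r^0,r^1$ are their analogues on the right. Taking $b=j$ or $a=j$ identifies these vectors:
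\begin{equation}
\Delta^{(j)}_{[a,j]}=\phi_j^T\ell,\qquad \Delta^{(j)}_{[j,b]}=r^T\phi_j,\qquad \phi_j=(f_j,1)^T .
\end{equation}
Since \eqref{eq:fact} holds on an open set of real couplings, it is an identity between power series.

We can therefore decompose the series into irreducible pieces, as is done for classical correlations in Ornstein--Zernike theory \cite{Campanino}. We define the pieces by
\begin{itemize}
\item $\phi_j^TK_{ji}\phi_i$: the monomials of $\Delta_{[i,j]}$ whose cuts are exactly $i$ and $j$, for $i<j$;
\item $\phi_j^TL_j$: the monomials of $\Delta_{[1,j]}$ whose only cut is $j$;
\item $R_i^T\phi_i$: the monomials of $\Delta_{[i,N]}$ whose only cut is $i$;
\item $I$: the monomials of $\Delta_{[1,N]}$ with no cut.
\end{itemize}
The matrices $K_{ji}$ and the vectors $L_j,R_i$ do not contain the fields at their cuts. Let $x_j$ be the vector $\ell$ for $a=1$, so that $\Delta^{(j)}_{[1,j]}=\phi_j^Tx_j$. Sort the monomials of this series by their last cut $i<j$, and those of $\Delta$ by their last cut. In \eqref{eq:fact} at site $i$, the degrees to the right of $i$ are fixed by the factor $r$ alone. Hence
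\begin{equation}\label{eq:renewal}
x_j=L_j+\sum_{i<j}K_{ji}B_ix_i,\qquad \Delta=I+\sum_{i\le N}R_i^TB_ix_i .
\end{equation}
The shortest pieces follow from $\Delta_{[j,j]}=f_j$ and $\Delta_{[j,j+1]}=g_j-f_jf_{j+1}/J_j+\dots$. They are
\begin{equation}\label{eq:short}
L_1=R_N=e_0\equiv(1,0)^T,\qquad K_{j+1,j}=\mathrm{diag}(-1/J_j,\;g_j).
\end{equation}

All the other pieces are small. Suppose that
\begin{equation}\label{eq:scale}
|f_j|\le s,\qquad|g_j|\le s^2,\qquad|u_j|\le\eta^2,\qquad 0<s\le\eta,
\end{equation}
with $\eta$ below an absolute constant. Consider an entry of a piece on $n$ sites, of which $m\ge1$ are not cuts, with $k$ fields factored out into the vectors $\phi$. Apply Cauchy's estimate in the polydisc $|f_j|\le\rho$, $|g_j|,|u_j|\le\rho^2$, with $\rho=1/100$. By Sec.~\ref{sec:doublet}, a monomial of degree $d$ has a coefficient of modulus at most $n\rho^{-d}$. By \eqref{eq:rules}, we have $d\ge n+2m$, and the monomial without the $k$ fields has modulus at most $s^{n-k}\eta^{d-n}$. There are at most $3n$ variables, so the sum of $2^{-d}$ over all monomials is at most $8^n$. The entry is thus bounded by
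\begin{equation}\label{eq:piece}
s^{n-k}\,n\,(16/\rho)^n(2\eta/\rho)^{2m}\le s^{n-k}(C\eta^2)^m,
\end{equation}
where we used $n\le m+2\le3m$.

Finally we remove the powers of $s$. Set $\hat x^a_j=x^a_j/s^{j-1+a}$ for $a=0,1$, and add a last vector $\hat x_{N+1}=(\Delta/s^N)e_0$. Hats on the pieces mean that each entry is divided by its factor $s^{n-k}$, and $\hat B_j$ is $B_j$ with $f_j$ replaced by $f_j/s$. With $\hat K_{N+1,i}=e_0\hat R_i^T$ and $\hat L_{N+1}=e_0\hat I$, both equations \eqref{eq:renewal} take the form
\begin{equation}\label{eq:memory}
\hat x_1=e_0,\qquad\hat x_{j+1}=\bar T_j\hat x_j+\sum_{i\le j}Q_{ji}\hat x_i,\qquad
\bar T_j=\begin{pmatrix}-f_j/(sJ_j)&-1/J_j\\ g_j/s^2&0\end{pmatrix},
\end{equation}
for $1\le j\le N$, with the conventions $J_N=-1$ and $g_N=0$. Here $Q_{ji}=\hat K_{j+1,i}\hat B_i$ for $i<j$ and $Q_{jj}=0$, except that $\hat L_{j+1}e_0^T$ is added to $Q_{j1}$. In the operator norm associated with the maximum norm on vectors, \eqref{eq:piece} gives
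\begin{equation}\label{eq:Q}
\|Q_{ji}\|\le\xi^{\max(1,\,j-i)},\qquad\xi=C\eta^2 .
\end{equation}

\subsection{Effective Kitaev chain}
\label{sec:kitaev}

Take a complex field $|\B|\le9\Lambda\en$. Then \eqref{eq:scale} holds with $s=10\Lambda\en$ and $\eta=10\Lambda\sqrt\delta$, so $\xi=O(\delta)$. The lower bound on $|g_j|$ gives $\|\bar T_j^{-1}\|\le\kappa\equiv\Lambda+100\Lambda^2$ for $j<N$.

The memory in \eqref{eq:memory} decays faster than a solution can grow backwards, so it can be removed exactly. Define successively
\begin{equation}\label{eq:T}
T_j=\bar T_j+\sum_{i\le j}Q_{ji}\,T_i^{-1}T_{i+1}^{-1}\cdots T_{j-1}^{-1},
\end{equation}
where the product is the identity for $i=j$. Suppose that $\|T_i^{-1}\|\le2\kappa$ for all $i<j$. For $\xi\le1/(10\kappa^2)$ we obtain
\begin{equation}
\|T_j-\bar T_j\|\le\xi+\sum_{m\ge1}(2\kappa\xi)^m\le5\kappa\xi\le\frac1{2\kappa}.
\end{equation}
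This gives $\|T_j^{-1}\|\le2\kappa$ if $j<N$, and the induction continues. The same induction shows that $\hat x_{j+1}=T_j\hat x_j$. The matrices $T_j=\bar T_j+O(\delta)$ are analytic in $\B$, and real for real $\B$.

Write $t_j=T^{01}_j=-1/J_j+O(\delta)$, which does not vanish. The relation $\hat x_j=T_{j-1}\hat x_{j-1}$ implies
\begin{equation}
t_{j-1}\hat x_j^1=T_{j-1}^{11}\hat x^0_j-(\det T_{j-1})\,\hat x^0_{j-1}.
\end{equation}
We use this to eliminate the second components, and we set $D_j=s^j\hat x^0_{j+1}/(t_1\cdots t_j)$. The result is
\begin{equation}\label{eq:det}
\Delta=t_1\cdots t_N\,D_N,\qquad D_j=(\B+h_j+\alpha_j)D_{j-1}-b_{j-1}D_{j-2},
\end{equation}
with $D_0=1$ and $D_{-1}=0$. The coefficients are
\begin{equation}\label{eq:ab}
\alpha_j=s\left(\frac{T_j^{00}}{t_j}+\frac{T^{11}_{j-1}}{t_{j-1}}\right)-f_j=O(\delta\en),\qquad
b_j=\frac{s^2\det T_j}{t_j^2}=J_jg_j+O(\delta\en^2),
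\end{equation}
where the second fraction in $\alpha_j$ is absent for $j=1$.

With $\alpha_j=0$ and $b_j=J^x_jJ^y_j$, this recurrence is the one that locates the zero modes of a free Kitaev chain \cite{Kao,Hegde}. Equation~\eqref{eq:det} says that, for the ground state splitting, the whole effect of the interaction is a small field-dependent change of its coefficients. There is no remainder term.

\subsection{Level crossings}
\label{sec:cross}

\emph{Low fields.} Let all $g_j$ be positive, and let $\B$ be real with $|\B|\le8\Lambda\en$. Then $b_j>0$ and $D_N=\det M(\B)$, where $M$ is the real symmetric tridiagonal matrix with diagonal $\B+h_j+\alpha_j$ and off-diagonal $\sqrt{b_j}$. The bounds \eqref{eq:ab} hold in a larger complex disc, so Cauchy's estimate controls the derivatives as well. In operator norm,
\begin{equation}
M(\B)=\B+M_0+O(\delta\en),\qquad M'(\B)=1+O(\delta).
\end{equation}
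Because the off-diagonal entries do not vanish, the eigenvalues $\mu_1<\dots<\mu_N$ of $M$ are simple. Each has a slope between $1/2$ and $2$. Since $\|M_0\|\le3\Lambda\en$, they are all negative at $\B=-8\Lambda\en$ and all positive at $\B=8\Lambda\en$. So each $\mu_n$ vanishes at exactly one field $\B_n$, and no two vanish together. This gives $N$ simple zeros of $\Delta$ and the first bound in \eqref{eq:main}.

At $\B_n$ we have $D_N'=\mu_n'\prod_{m\ne n}\mu_m$. The product is at most $(C\en)^{N-1}$ in modulus. The adjugate of $M(\B_n)$ equals this product times an orthogonal projector, and its corner entry has modulus $\prod_j\sqrt{b_j}$. Hence $\prod_{m\ne n}|\mu_m|\ge\prod_j\sqrt{b_j}\ge(\en/2)^{N-1}$, and the second bound in \eqref{eq:main} follows.

It remains to exclude degeneracies at all other fields. The next two steps use neither the sign of $g_j$ nor the lower bound on $|g_j|$.

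\emph{Intermediate fields.} Let $8\Lambda\en\le|\B|\le56\Lambda\sqrt\delta$. We use \eqref{eq:memory} with $s=2|\B|$ and $\eta=112\Lambda\sqrt\delta$, for which $|f_j|/s\ge1/4$ and $|g_j|/s^2\le1/(256\Lambda)$. We claim that
\begin{equation}\label{eq:cone}
|\hat x^1_j|\le|\hat x_j^0|/8,\qquad|\hat x^0_j|\ge|\hat x^0_{j-1}|/(16\Lambda).
\end{equation}
The first inequality is true for $j=1$. If both hold up to $j$, the memory term in \eqref{eq:memory} is bounded by $[\xi+\sum_{m\ge1}(16\Lambda\xi)^m]|\hat x_j^0|$, which is less than $|\hat x^0_j|/(256\Lambda)$ for small $\delta_0$. Then
\begin{equation}
|\hat x^0_{j+1}|\ge\left(\frac1{8\Lambda}-\frac1{256\Lambda}\right)|\hat x_j^0|,\qquad|\hat x^1_{j+1}|\le\frac{|\hat x^0_j|}{128\Lambda},
\end{equation}
which proves \eqref{eq:cone} for $j+1$. Hence $\Delta=s^N\hat x^0_{N+1}\neq0$, and by Sec.~\ref{sec:doublet} the ground state is unique.

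\emph{High fields.} The range $|\B|\ge56\Lambda\sqrt\delta$ includes the critical region, where the previous expansion is not available. We show instead that $e^{-tH}$ has strictly positive matrix elements in the $x$ basis for $t=1/(14\Lambda)$. All the $f_j$ have the same sign, and after conjugating with $\prod_j\s^x_j$ if necessary we have $f_j\le-|\B|/2$.

Fix a matrix element, and expand it in the Dyson series of the bond terms $-J_j\s^x_j\s^x_{j+1}-J_j^y\s^y_j\s^y_{j+1}+J_j^z\s^z_j\s^z_{j+1}$. Divide by the term of order zero, which is a product of single-spin amplitudes $\cosh t|f_j|$ or $\sinh t|f_j|$. Insertions of $\s^x_j$ alone do not increase the modulus of a single-spin amplitude, because $\s_j^x$ is diagonal and the free propagator has non-negative entries. Any other sequence of insertions increases it by a factor of at most
\begin{equation}
\frac{e^{t|f_j|}}{\sinh t|f_j|}\le2+\frac1{t|f_j|}\le\frac1{\sqrt\delta}\qquad(\delta\le1/16).
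\end{equation}
We may therefore charge a factor $1/\delta$ to every $yy$ or $zz$ insertion. The terms that use each bond of a run of $m$ consecutive bonds at least once then have a real total weight of modulus at most $(e^{t(\Lambda+1)}-1)^m\le(e^{1/7}-1)^m<6^{-m}$.

Different runs act on different spins, so their weights multiply. The normalized matrix element $\Xi_n$ of the first $n$ spins thus obeys
\begin{equation}
\Xi_0=\Xi_1=1,\qquad\Xi_n=\Xi_{n-1}+\sum_{m=1}^{n-1}\omega_{n,m}\Xi_{n-m-1},\qquad|\omega_{n,m}|\le6^{-m}.
\end{equation}
Since $\sum_{m\ge1}(2/6)^m=1/2$, induction gives $\Xi_n\ge\Xi_{n-1}/2>0$. By the Perron--Frobenius theorem, the ground state is unique. This completes the proof of the main result.

\subsection{Uniform chain}
\label{sec:uniform}

We now take position-independent couplings and $h_j=0$, in units where $J_x=1$. Condition \eqref{eq:hyp} holds with $\Lambda=2$, $\en^2=|g|$ and $\delta=|J_y|+|J_z|$. We can classify a full neighborhood of the Ising point. \emph{For $|J_y|+|J_z|\le\delta_0$ and every $N$, the ground state is degenerate at exactly $N$ fields if $J_y+J_z>0$, and exactly at $\B=0$ if $J_y+J_z=0$. If $J_y+J_z<0$, it is degenerate if and only if $\B=0$ and $N$ is odd.} This is the sign criterion suggested by lowest-order theory \cite{Muller}.

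The case $g>0$ has been proved. For $g=0$, the last two steps of Sec.~\ref{sec:cross} cover all $\B\ne0$, and \eqref{eq:rules} gives $\Delta(0)=0$. For $g<0$, note that $n_f$ has the parity of the number of sites in every monomial. Under $\B\to-\B$ we therefore have $\bar T_j\to\Sigma_{j+1}\bar T_j\Sigma_j$ and $Q_{ji}\to\Sigma_{j+1}Q_{ji}\Sigma_i$, with $\Sigma_j=(-1)^{j-1}\mathrm{diag}(1,-1)$. By \eqref{eq:T}, $T_j$ transforms like $\bar T_j$. Thus $\alpha_j$ is odd in $\B$, and $|\alpha_j|\le C\delta|\B|$. As $b_j<0$, the recurrence \eqref{eq:det} gives $D_N>0$ for $\B>0$, and negative fields follow by symmetry. At $\B=0$ it gives $D_N=0$ precisely for odd $N$.

\emph{For $J_y+J_z>0$ the crossing fields are, uniformly in $n$ and $N$,}
\begin{equation}\label{eq:fields}
\B_n=2\sqrt{J_y+J_z}\left\{\cos k_n\left[1+J_z\left(\frac{1+\sin^2k_n}{2}-\frac{2\sin^4k_n}{N+1}\right)\right]+O(\delta^2)\right\},\qquad k_n=\frac{n\pi}{N+1}.
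\end{equation}
We first compute the correction at fixed $N$, and then bound the error.

By \eqref{eq:rules}, $\Delta/\en^N$ is a series in $\B/\en$, $g$ and $u$, in which a monomial of degree $d$ has order $(d-N)/2$ in $(g,u)$. The first correction therefore comes from a single spin flipped three times. For two spins, $E_p$ is the lower eigenvalue of a matrix with diagonal $(pg,\,2+pu)$ and off-diagonal $pf_1+f_2$. Its expansion gives the lowest term $L$ of $L_2$ below.

For three spins, we work to first order in the flips of each outer spin. With the outer spins frozen and parallel, the middle one is in the ground state of $-2\s^x+\B\s^z$, of energy $-\Omega=-\sqrt{4+\B^2}$. Between the two flips its propagator is $(\Omega+\B\s^z)^{-1}=(\Omega-\B\s^z)/4$. A flip of an outer spin acts on it as $O_0=1$ if it is due to the field, and as $O_1=\s^z(J_z+J_y\s^x)$ if it is due to the bond. The resulting matrix is
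\begin{equation}
-\tfrac14\left\langle\s^z\left[O_a(\Omega-\B\s^z)O_b+O_b(\Omega-\B\s^z)O_a\right]\right\rangle ,
\end{equation}
where $\langle\s^x\rangle=2/\Omega$ and $\langle\s^z\rangle=-\B/\Omega$. Its entries $00$, $01$ and $11$ are $\B$, $-J_y-J_z(\Omega+\B^2/\Omega)/2$ and $\B[gu+\langle(J_z+J_y\s^x)^2\rangle]/2$. Keeping three flips of the middle spin gives the lowest term $K$ of $K_{j+2,j}$:
\begin{equation}\label{eq:KL}
L=\begin{pmatrix}\B^3/2\\ \B^2(u-g)/4\end{pmatrix},\qquad
K=J_z\begin{pmatrix}0&-3\B^2/8\\-3\B^2/8&g\B\end{pmatrix}.
\end{equation}

Write $\B=2\en\cos k$, $U_j=\sin[(j+1)k]/\sin k$ and $q_j=(\en^jU_j,\en^{j-1}U_{j-1})^T$. At lowest order $B_jx_j=(-1)^{j-1}q_j$. Inserting one of the pieces \eqref{eq:KL} in \eqref{eq:renewal}, we find
\begin{equation}\label{eq:next}
(-1)^{N-1}\Delta=\en^NU_N+\sum_{m=2}^{N-1}q_{N-m}^TKq_{m-1}-2L^Tq_{N-1}+\dots
\end{equation}
The first term vanishes at $k=k_n$. There $U_{N-m}=U_{N-1}U_{m-1}$, and
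\begin{equation}
\mathcal S\equiv\sum_{m=1}^NU_{m-1}^2=\frac{N+1}{2\sin^2k_n}.
\end{equation}
The $\B$ derivative of the first term is $\en^{N-1}U_{N-1}\mathcal S$. Using $U_m+U_{m-2}=2U_{m-1}\cos k$ and $U_mU_{m-2}=U_{m-1}^2-1$, the other two terms add up to
\begin{equation}
\en^{N-1}U_{N-1}\,J_z\B\left[\left(1-\tfrac32\cos^2k_n\right)(\mathcal S-2)-(N-2)-4\cos^2k_n\right].
\end{equation}
The zero moves by minus this expression divided by the derivative, which is the correction in \eqref{eq:fields}.

To make the error uniform, we return to \eqref{eq:T}. Pieces with $m\ge2$, and the higher terms of those with $m=1$, contribute $O(\delta^2)$ to each $T_j$. For $\B=2\en\cos k_n+O(\delta\en)$ this gives
\begin{equation}
M(\B)/\en=\B/\en+M_0/\en+M_1+O(\delta^2),
\end{equation}
where $M_1=O(\delta)$ is evaluated at $\B/\en=2\cos k_n$ and is linear in $(g,u)$. It is the sum of a tridiagonal matrix with constant diagonals, which commutes with $M_0$, and of a few entries on the first two and last two sites.

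The eigenvalues $\nu_l=-2\cos k_l$ of $M_0/\en$ lie at a distance $\gamma_l\ge\sin k_l/(CN)$ from their neighbors. On those four sites, the corresponding normalized eigenvectors have components bounded by $C\sin k_l/\sqrt N\le C\sqrt{\gamma_l}$. We use the weighted Hilbert inequality \cite{Montgomery}: the matrix with zero diagonal and entries $\sqrt{\gamma_l\gamma_m}/(\nu_l-\nu_m)$ has norm at most $3\pi/2$. It shows that the antisymmetric matrix $Y_{lm}=(M_1)_{lm}/(\nu_l-\nu_m)$, $l\ne m$, written in this eigenbasis, has norm $O(\delta)$. Conjugation by $e^Y$ removes the off-diagonal part of $M_1$ up to $O(\delta^2)$. The diagonal part keeps the levels in order, since it is an affine function of $\nu_l$ with $O(\delta)$ coefficients, plus $O(\delta\gamma_l)$. Hence $\B_n/\en=2\cos k_n-(M_1)_{nn}+O(\delta^2)$ uniformly. The term linear in $(g,u)$ must be the one found at fixed $N$, which proves \eqref{eq:fields}.

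At $J_z=0$, the explicit part of \eqref{eq:fields} is the exact free-fermion result. For XZ-Z with $J_z=0.3$, Ref.~\cite{Maceira} reports the lowest positive crossing at $0.62$, $0.4$, $0.295$ and $0.2341$ for $N=2,4,6,8$. The lowest-order term gives $0.548$, $0.339$, $0.244$ and $0.190$, while Eq.~\eqref{eq:fields} gives $0.630$, $0.402$, $0.296$ and $0.2345$. The formula is thus accurate at this coupling, although our error bound is not proved there.

\section{Edge spin time correlation}
\label{sec:corr}

We return to general couplings obeying \eqref{eq:hyp} with all $g_j>0$. Following Refs.~\cite{Kemp,Maceira}, we measure the coherence by the autocorrelation of $\s^x_1$. For a state with weights $w_a$ on joint eigenstates of $H$ and $P$,
\begin{equation}\label{eq:A}
A(t)=\braket{\s^x_1(t)\s^x_1}=\sum_{a,b}w_a|\bra b\s^x_1\ket a|^2e^{i(E_a-E_b)t}.
\end{equation}
The coefficients are non-negative and add up to one, and only states of opposite parity are connected. We call plateau the infinite-time average $A_\infty$, which is the sum of the terms with $E_a=E_b$.

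\subsection{Ground state correlation}

Let $|\B|\le8\Lambda\en$, let $\ket\pm$ be the lowest states of the two sectors, and put $\NZ=|\bra-\s^x_1\ket+|$. The commutator $[H,\s^x_1]$ has norm $\chi\le2(|f_1|+\delta)\le C\sqrt\delta$. Using $\s_1^x\ket\pm$ as trial states gives $|E_+-E_-|\le\chi$, and therefore $\|(H-E_-)\s^x_1\ket+\|\le2\chi$. The gap in the odd sector exceeds $1$, so
\begin{equation}\label{eq:M}
1-\NZ^2\le4\chi^2\le C\delta .
\end{equation}
In the states $\ket\pm$ we thus have, at all times and for all lengths,
\begin{equation}
\left|A(t)-\NZ^2e^{\pm2i\Delta t}\right|\le1-\NZ^2\le C\delta .
\end{equation}
\emph{At each of the $N$ fields $\B_n$, the ground state correlation satisfies $\mathrm{Re}\,A(t)\ge1-C\delta$ forever.} No almost conserved operator is needed. The argument applies to every $\s^x_j$, which accounts for the ground state coherence of bulk spins seen in Ref.~\cite{Maceira}.

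Away from the crossings, the spin reverses after a time $\pi/(2|\Delta|)$. This time diverges as $\pi/(2|\Delta'(\B_n)||\B-\B_n|)$ near $\B_n$. By \eqref{eq:main}, the coefficient of $1/|\B-\B_n|$ is $\exp\{(N-1)[\ln(1/\en)+O(1)]\}$.

\subsection{Finite temperature correlation}

Set $\B=\B_n$, and take the Gibbs state at inverse temperature $\beta$. Let $w=2e^{-\beta E_+}/\mathrm{Tr}\,e^{-\beta H}$ be the weight of the ground doublet. Equation~\eqref{eq:A} gives
\begin{equation}\label{eq:thermal}
|A(t)-w\NZ^2|\le1-w\NZ^2,\qquad A_\infty\ge w\NZ^2 .
\end{equation}
With $\theta=O(\sqrt\delta)$ from \eqref{eq:exc}, we claim that
\begin{equation}\label{eq:w}
1+(N-1)e^{-2\beta(1+\theta)J_{\max}}\le\frac1w\le\prod_{j=1}^{N-1}\left(1+e^{-2\beta(1-\theta)J_j}\right),
\end{equation}
where $J_{\max}$ and $J_{\min}$ are the extreme values of $J^x_j$. The left inequality holds if $J_{\max}\le\frac32J_{\min}$, and the right one holds for $\beta\ge1$.

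For the left inequality, take $\theta<1/7$. The Gershgorin discs of \eqref{eq:exc} with one domain wall are then disjoint from all the others. Each sector therefore has $N-1$ excitation energies not exceeding $2(1+\theta)J_{\max}$.

For the right inequality we use Weyl's argument \cite{Weyl}. Let $\lambda_i$ be the excitation energies of one sector and $\lambda^0_i$ the non-zero $E_S$, both in increasing order. The $k$th exterior power of a matrix $X$ has $\|\cdot\|_1$ norm at most $\|X\|_1^k$. Bounding the spectral radius of the exterior power of the inverse of \eqref{eq:exc} by its norm, we get
\begin{equation}
\prod_{i\le k}\lambda_i^{-1}\le\prod_{i\le k}\left[(1-\theta)\lambda_i^0\right]^{-1}\qquad\text{for every }k .
\end{equation}
So the numbers $-\ln\lambda_i$ are weakly majorized by the numbers $-\ln[(1-\theta)\lambda_i^0]$, and all of them are negative. For $\beta\ge1$, the function $\exp(-\beta e^{-x})$ is increasing and convex on $x\le0$. It follows that $\sum_ie^{-\beta\lambda_i}\le\sum_ie^{-\beta(1-\theta)\lambda^0_i}$, which proves \eqref{eq:w}.

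\emph{At a temperature $T_0/\ln N$ with $T_0$ fixed below $2(1-C\sqrt\delta)J_{\min}$, we therefore have $w\to1$ as $N\to\infty$, and $\mathrm{Re}\,A(t)\ge1-C\delta-o(1)$ uniformly in time.} This includes the uniform XZ-Z chain.

\subsection{Ground state vs.\ excited states}

The plateau can exceed $w\NZ^2$ only if excited levels cross at the same field as the ground state. This does happen for XY-Z. We now show that it is exceptional. \emph{For almost all couplings $(J_j,g_j,u_j,h_j)$ in the allowed region, and at each of the $N$ crossing fields, the ground doublet is the only degeneracy between the two parity sectors. At every temperature we then have exactly}
\begin{equation}\label{eq:exact}
A_\infty=w\NZ^2 .
\end{equation}

Fix $N$, and let $\mathcal O$ be the open set of couplings with $g_j>0$ that satisfy \eqref{eq:hyp} strictly for some $\en$, with $\delta=\delta_0$. At fixed $\en$ these conditions define a convex set. The scaling $(g,u,h,\en)\to(\zeta^2g,\zeta^2u,\zeta h,\zeta\en)$ with $0<\zeta\le1$ preserves them, so $\mathcal O$ is connected. Being a simple zero, $\B_n$ is real analytic on $\mathcal O$. Divide the characteristic polynomial of each sector at $\B_n$ by its ground state factor. The resultant of the two quotients is real analytic on $\mathcal O$, and it vanishes precisely when there is a further degeneracy between the sectors. Its zero set has measure zero if we can find one point where it does not vanish.

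Choose $u_j=0$, and choose the $J_j$ so that all the $E_S$ are distinct. We also need fields $h_j$ such that $M_0$ shares no eigenvalue with its restriction $M_0^{[a,b]}$ to any proper subinterval. For each interval this is the non-vanishing of a polynomial in $h$, so we only have to check that this polynomial is not identically zero. Say $b<N$, the case $a>1$ being symmetric. Fix $h_a,\dots,h_b$, and let $\mu$ be an eigenvalue of $M_0^{[a,b]}$. In $\det(M_0-\mu)$, the coefficient of $\prod_{j\notin[a,b+1]}h_j$ is
\begin{equation}
\det\big(M_0^{[a,b+1]}-\mu\big)=-J_bg_b\det\big(M_0^{[a,b-1]}-\mu\big).
\end{equation}
It is non-zero, because the three-term recurrence prevents two consecutive minors from vanishing together. Generic values of the remaining fields thus avoid each of the finitely many $\mu$, as required.

Now let $\zeta\to0$. By \eqref{eq:main}, $\B_n=-\zeta\mu_n^0+O(\zeta^3)$, where $M_0$ and $\mu^0_n$ refer to $\zeta=1$. Levels that originate from different sets $S$ stay apart, so only the two levels with the same $S$ could coincide. Let $\Delta_S$ be half their difference. The first rule \eqref{eq:rules} and the factorization \eqref{eq:fact} hold for $\Delta_S$ too, since their proofs only require the levels to be non-degenerate within each sector. The leading part of $\Delta_S$, in which every site is a cut, is then given by the recursion \eqref{eq:renewal} with the pieces \eqref{eq:short}. The only change is that $K_{j+1,j}=\mathrm{diag}(1/J_j,u_j)$ when $j\in S$. Since $u_j=0$, the determinant breaks at every domain wall:
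\begin{equation}
\Delta_S=\pm\frac{\zeta^N}{J_1\cdots J_{N-1}}\prod_{[a,b]}\det\big(M_0^{[a,b]}-\mu^0_n\big)+o(\zeta^N),
\end{equation}
where $[a,b]$ runs over the domains of $S$. For $S\neq\emptyset$ these are proper subintervals, so $\Delta_S\ne0$ for small $\zeta>0$. This provides the required point and proves \eqref{eq:exact}.

For such couplings, an operator that commutes with $H$ and anticommutes with $P$ annihilates every excited state, so there is no exact strong zero mode. The plateau at infinite temperature is exactly $\NZ^2/2^{N-1}$. If $J_{\max}\le\frac32J_{\min}$, Eq.~\eqref{eq:w} shows that it already tends to zero at the temperature $T_0/\ln N$ when $T_0$ is fixed above $2(1+C\sqrt\delta)J_{\max}$.

\subsection{Summary and discussion}

In a neighborhood of the Ising limit that does not depend on the length, the ground state splitting of XYZ-Z is a non-vanishing multiple of a tridiagonal determinant. For $J_y+J_z>0$ the chain therefore has exactly $N$ crossings, and neither the interaction nor the bounded disorder \eqref{eq:hyp} can remove any of them. This includes XZ-Z, where the crossings are created by the interaction itself. At each crossing the edge spin stays coherent forever, with a loss that does not grow with $N$.

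The coherence survives as long as the chain is unlikely to contain a thermal domain wall, that is, up to a temperature $2J_x[1+O(\sqrt\delta)]/\ln N$ for nearly uniform $J_x$. For generic couplings the infinite-time plateau disappears above this temperature. This does not contradict the long but finite prethermal plateau \cite{Kemp,Else}, which does not require exact degeneracies.

Two questions remain open. The threshold $\delta_0$ given by our estimates is small, and the proof does not reach the point $J_z=J_x$ of the cobalt chains, although numerics indicate that the count is the same there \cite{Vionnet}. Also, the equality \eqref{eq:exact} is proved for almost all position-dependent couplings. For the strictly uniform chain we have only the lower bound \eqref{eq:thermal}, and exceptions to the equality do occur, for instance at $J_z=0$.

\end{document}
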